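\documentclass{amsart}
\usepackage{fullpage,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Tr}{Tr}

\title[external source, algebraic curves and free group factors]
{Random matrices with external source, algebraic curves, and free group factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We identify the large $n$ limit, as an algebra of operators, of random matrices with external source, of the two-matrix model, and of matrix chains. The potentials are polynomials which need not be convex, the couplings are arbitrary, and the spectra may have any number of cuts. We assume that the limiting densities are non-critical. The algebraic curve of the model determines a differential equation, and we prove that its flow is an invertible change of variables between the limiting matrices and a free semicircular family. In particular, the limit generates a free group factor.
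\end{abstract}
\maketitle

\section{Introduction}
\subsection{Random Matrices with Source and their Large $n$ Limit}

Let $V_1,\dots,V_k$ be real polynomials of even degree at least $4$, with positive leading coefficients. We study $k$-tuples of $n\times n$ Hermitian matrices with law
\begin{equation}\label{model}
\frac1{\mathcal Z_n}\exp\Big(-n\Tr\sum_{j=1}^k\big(V_j(M_j)-M_jM_{j+1}\big)\Big)\,dM_1\cdots dM_k,\qquad M_{k+1}=A_n .
\end{equation}
The source $A_n$ is a deterministic Hermitian matrix whose eigenvalues lie in a fixed finite set. For $k=1$ this is the model with external source. For $k=2$ and $A_n=0$ it is the two-matrix model. Nonzero coupling constants in front of $M_jM_{j+1}$ can be removed by scaling.

Almost surely, every subsequence has a further subsequence along which the normalized traces of all words in the matrices converge (Lemma \ref{lem:limit}). The limit is described by self-adjoint elements $M_1,\dots,M_{k+1}$ of a von Neumann algebra with a faithful normal tracial state $\tau$. The element $M_{k+1}$ has finite spectrum, and every noncommutative polynomial $P$ obeys the loop equations
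\begin{equation}\label{SD}
\tau(\Xi_jP)=\tau\otimes\tau(\partial_{M_j}P),\qquad \Xi_j=V_j'(M_j)-M_{j-1}-M_{j+1},\qquad 1\le j\le k .
\end{equation}
Here $M_0=0$, and $\partial_X$ is the derivation which sends the letter $X$ to $1\otimes1$ and the other letters to $0$. We call any such tuple a \emph{solution}, whether or not it is a limit of \eqref{model}, and we write $\nu_j$ for the spectral distribution of $M_j$.

The measures $\nu_j$ have been studied extensively. After the Gaussian analysis of \cite{BK,ABK}, McLaughlin \cite{Mc} showed, for $k=1$ and a source with two eigenvalues, that the Riemann--Hilbert method leads to a cubic curve. He constructed the curve for a quartic potential and a large source. Even potentials with a symmetric source were treated in \cite{BDK}, and general cubic curves in \cite{MS}. Eynard \cite{Ey} derived the curve of the chain from the loop equations. Following Matytsin \cite{Ma}, Guionnet \cite{Gu} described the limiting spectra of such models through the complex Burgers equation.

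The model \eqref{model} differs from a unitary ensemble because its matrices do not commute, and the spectra alone do not say what the limiting operators are. Physicists call these operators the master field; see \cite{GG}, and \cite{St,DL} for the two-matrix model. In the Gaussian case they are linear combinations of the source and of free semicircular elements. One would like to know whether, in general, an invertible noncommutative change of variables reduces them to this case.

Guionnet and Shlyakhtenko \cite{GS} constructed such a change of variables for small perturbations of a quadratic potential. Dabrowski, Guionnet and Shlyakhtenko \cite{DGS} and Jekel \cite{Je} did so for classes of convex potentials; see \cite{JNP} for recent refinements. These theorems allow general interactions, but they depend on convexity. For potentials with several deep wells the limit is known to exist \cite{GM}. However, we know of no isomorphism theorem for interacting matrices whose spectra are split by such wells. There is also an obstruction. The $C^*$-algebra of a free semicircular family has no nontrivial projections \cite{PV}, so it contains no self-adjoint element with disconnected spectrum. The change of variables must therefore be discontinuous in general.

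In this paper we use the algebraic curve in place of convexity. Our hypothesis is the non-criticality condition expressed by E1 and E2 in \cite{Mc}, of which we need only the lower bound.
\begin{itemize}
\item[(R)] For $1\le j\le k$, the support of $\nu_j$ is a finite union of disjoint closed intervals. On it, the density of $\nu_j$ is at least a positive constant times the square root of the distance to the nearest endpoint.
\end{itemize}
The paper is organized as follows.
\begin{enumerate}
\item In Section \ref{sec:bridge} we attach a differential equation to each pair of neighbouring matrices. We list two conditions on its coefficient which, borrowing a term from \cite{Mc}, we call the ideal situation.
\item In Section \ref{sec:curve} we prove that, for every solution, this coefficient is determined by an algebraic curve.
\item In Section \ref{sec:exist} we deduce from the geometry of the curve that (R) implies the ideal situation.
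\item In Section \ref{sec:flow} we show that in the ideal situation the flow is unique in both directions of time, although its coefficient need not be Lipschitz.
\item The main result, Theorem \ref{thm:main}, follows in Section \ref{sec:results}. \emph{For every solution satisfying {\rm(R)} there is a free semicircular family $S_1,\dots,S_k$, free from the source, with}
\[
W^*(M_1,\dots,M_k,M_{k+1})=W^*(S_1,\dots,S_k,M_{k+1}).
\]
In particular, the two-matrix model generates $L(\mathbb F_2)$ in all its non-critical phases.
\end{enumerate}

{\bf Remark:} Several ingredients have precedents. The interpolation \eqref{bridge} is the free Brownian bridge of \cite{Gu}, normalized as in stochastic localization \cite{El}. Transport along a heat flow goes back to Kim and Milman \cite{KM}, and was used in free probability in \cite{Je}. The derivation $\delta$ below is Voiculescu's \cite{V6}. Cusps and tacnodes of free boundaries are familiar from dimer models \cite{KO,ADPZ}. In Section \ref{sec:flow} we adapt the superposition principle \cite{AGS}, Nagumo's uniqueness criterion and the Yamada--Watanabe argument. The main new step is to continue the noncommutative flow uniquely through the times at which the spectrum splits.

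\section{Large $n$ analysis of the loop equations}\label{sec:bridge}

Fix a solution. We write $T=\tau\otimes\tau$, and $\cE[\,\cdot\,|\,\cdot\,]$ for trace-preserving conditional expectations. Divided differences are denoted by $f[x,y]$ and $f[x,x,y]$. The Cauchy transform of a measure $\mu$ is $G(z)=\int(z-x)^{-1}d\mu(x)$. Let $S$ be a semicircular element of variance $1$, free from all the $M_j$. We use four standard facts.
\begin{itemize}
\item[(F1)] The equations \eqref{SD} remain true for polynomials which also contain $S$, and $\tau(SP)=T(\partial_SP)$ for all such polynomials \cite[Section 3]{V5}.
\item[(F2)] If $\mu$ has a compactly supported density $\rho\in L^3$, then $\xi(x)=2\re G(x+i0)$ satisfies $\int\xi f\,d\mu=\iint f[x,y]\,d\mu\,d\mu$ for polynomials $f$, and $\int\xi^2d\mu=\frac{4\pi^2}3\int\rho^3dx$ \cite[Section 3]{V5}.
\item[(F3)] If $\mu$ is the free convolution of $\nu$ with the semicircle law of variance $t$, then for $\im z>0$ we have $G(z)=\int(\omega-x)^{-1}d\nu(x)$, where $\omega=z-tG(z)$ \cite{Bi}.
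\item[(F4)] Two tracial von Neumann algebras $\mathcal P_1,\mathcal P_2$ with a common subalgebra $\mathcal Q$, on which the traces agree, embed in their amalgamated free product. There $\cE[Y|\mathcal P_1]=\cE[Y|\mathcal Q]$ for $Y\in\mathcal P_2$ \cite{VDN}.
\end{itemize}

\subsection{First step: linked pairs}

Let $\delta_X$ be the derivation which sends $X$ to $X\otimes1-1\otimes X$ and the other letters to $0$. Since $\tau$ is a trace,
\begin{equation}\label{rot}
T(\delta_XP)=T(\partial_X[X,P]),\qquad \sum_XT(\delta_XP)=T(P\otimes1-1\otimes P)=0,
\end{equation}
where the sum is over all letters. We say that two self-adjoint elements $C,Y$ are \emph{linked} if
\[
T(\delta_CP)=\tau([C,Y]P)\qquad\text{for all polynomials $P$ in $C$ and $Y$.}
\]
By \eqref{rot} this relation is symmetric.

\begin{lemma}\label{lem:linked}
Let $C,Y$ be linked, and suppose that the distribution $\mu$ of $Y$ has no atoms. Then the conditional expectation of $C$ onto the commutant of $Y$ equals $\gamma(Y)$ for a bounded nondecreasing function $\gamma$. For bounded Borel functions $f,g$,
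\begin{equation}\label{ward}
\tau\big(Cf(Y)Cg(Y)\big)=\int fg\,\gamma^2\,d\mu+\iint f(x)g(y)\,\gamma[x,y]\,d\mu(x)\,d\mu(y).
\end{equation}
\end{lemma}

{\bf Proof}
By normality of $\tau$, the defining identity extends to words in $C$ and bounded Borel functions of $Y$. Let $e_l$ be the spectral projections of $Y$ for a fine partition of $\R$. For a polynomial $Q$ put $\widetilde Q=\sum_le_lQe_l$. As the mesh tends to $0$, $\widetilde Q$ converges boundedly in $L^2$ to the conditional expectation of $Q$ onto the commutant of $Y$.

Take $P=\widetilde Q_1C\widetilde Q_2$. The terms of $T(\delta_CP)$ in which $\delta_C$ falls on $\widetilde Q_1$ or $\widetilde Q_2$ are $O(\sum_l\tau(e_l)^2)$, which tends to $0$. By density we obtain
\begin{equation}\label{pq}
\tau(C\,Yp\,Cq)-\tau(Cp\,C\,qY)=\tau(pC)\tau(q)-\tau(p)\tau(qC)
\end{equation}
for all $p,q\in W^*(C,Y)$ which commute with $Y$.

Let $D$ be the conditional expectation in the statement. Choose projections $p\le1_{\{Y>y\}}$ and $q\le1_{\{Y\le y\}}$ in the commutative algebra $W^*(D,Y)$. The left side of \eqref{pq} is unchanged when $Y$ is replaced by $Y-y$, so it is nonnegative. Hence, for every $y$, the essential supremum of $D$ on $\{Y\le y\}$ is at most its essential infimum on $\{Y>y\}$. As $\mu$ has no atoms, $D=\gamma(Y)$ with $\gamma$ nondecreasing.

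The left side of \eqref{ward} is the integral of $f(x)g(y)$ against the spectral measure of the vector $C\in L^2$ for left and right multiplication by $Y$. The part of this measure on the diagonal is the spectral measure of $D$. The rest is read off from \eqref{pq} with $p=f(Y)$ and $q=g(Y)$. $\Box$

\subsection{Second step: a bridge between neighbours}

From now until the end of Section \ref{sec:flow}, fix $1\le j\le k$ and put
\[
B=M_j,\qquad A=M_{j+1},\qquad\cN=W^*(M_{j+1},\dots,M_{k+1}).
\]
Thus $A$ acts as a source for $B$. By \eqref{SD} and \eqref{rot}, $T(\delta_{M_i}P)=\tau([\Xi_i,M_i]P)$. The sum of $[\Xi_i,M_i]$ over $i\le j$ telescopes to $[B,A]$. Using (F1), we find for polynomials $P$ in $M_j,\dots,M_{k+1},S$ that
\begin{equation}\label{AB}
T(\delta_BP)=\tau([B,A]P),\qquad T(\delta_SP)=0 .
\end{equation}
In particular, neighbouring matrices are linked. For $t>0$ define
\begin{equation}\label{bridge}
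X_t=A+tB+\sqrt t\,S .
\end{equation}
Let $\mu_t$, $\Sigma_t$ and $G_t$ be its distribution, spectrum and Cauchy transform. We also write $\Sigma_0$ for the spectrum of $A$.

Apply (F3) at two points $z,z'$, and put $\varphi=(\omega-x)^{-1}$, $\varphi'=(\omega'-x)^{-1}$ and $J=\int\varphi\varphi'd\nu$. Taking imaginary parts in (F3) gives $t\int|\varphi|^2d\nu\le1$. Moreover
\[
(G_t(z)-G_t(z'))(1-tJ)=-J(z-z'),\qquad\re(1-tJ)\ge\tfrac t2\int|\varphi-\overline{\varphi'}|^2d\nu .
\]
Therefore
\begin{equation}\label{biane}
|G_t|\le t^{-1/2},\qquad|G_t(z)-G_t(z')|\,\big|G_t(z)-\overline{G_t(z')}\big|^2\le2t^{-2}|z-z'| .
\end{equation}
It follows that $G_t(x+i0)=\frac12\xi_t(x)-i\pi\rho_t(x)$ exists and is jointly continuous. It is H\"older of order $1/3$ in $x$, locally uniformly in $t>0$. Its divided differences are at most $2(\pi t\rho_t(x))^{-2}$ in modulus. By (F1) and (F2),
\begin{equation}\label{conj}
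\xi_t(X_t)=t^{-1/2}\cE[S|X_t]=t^{-1}\cE[\Xi_j|X_t],\qquad\text{and}\quad\xi_t(X_t)=\cE[\Xi_{j+1}|X_t]\ \text{ if }j<k .
\end{equation}
Define functions $\alpha_t,\beta_t$ by $\alpha_t(X_t)=\cE[A|X_t]$ and $\beta_t(X_t)=\cE[B|X_t]$. Then
\begin{equation}\label{sum}
\alpha_t(x)+t\beta_t(x)+t\xi_t(x)=x .
\end{equation}

\begin{lemma}\label{lem:beta}
The pairs $(A/t,X_t)$ and $(B,X_t)$ are linked, and
\begin{equation}\label{markov}
\cE[B\,|\,\cN,X_t]=\beta_t(X_t).
\end{equation}
The function $\beta_t(x)$ is jointly continuous on $\{t>0,\ x\in\Sigma_t\}$, and
\begin{equation}\label{betaxi}
0\le\beta_t[x,y]\le t^{-1}-\xi_t[x,y]\qquad(x,y\in\Sigma_t,\ x\ne y).
\end{equation}
\end{lemma}

{\bf Proof}
Let $P$ be a polynomial in $X=X_t$ and $M_{j+1},\dots,M_{k+1}$. By (F1), $T(\partial_XP)=t^{-1/2}\tau(SP)$. So \eqref{AB} gives
\[
\tau([B,A]P)=T((\delta_B+\delta_S)P)=T(\partial_X[X-A,P])=\sqrt t\,\tau([S,B]P).
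\]
This says that $\tau([B,X]P)=0$. Hence $T(\delta_XP)=t^{-1/2}\tau([S,X]P)=\tau([X,A/t]P)$, and the first pair is linked.

For a polynomial $P$ in $X$ and $B$, the same computation gives
\[
\tau([A,B]P)=T((\delta_A+\delta_S)P)=t^{-1/2}\tau([S,A]P).
\]
Thus $\tau([A,X]P)=0$ and $T(\delta_XP)=\tau([X,B]P)$, so the second pair is linked.

The identity $\tau([B,X]P)=0$ shows that $\cE[B|\cN,X]$ commutes with $X$. The map $\cE[\,\cdot\,|\cN,X]$ commutes with the maps $Q\mapsto\widetilde Q$ of the previous proof, so Lemma \ref{lem:linked} yields \eqref{markov}. The same lemma shows that $\alpha_t$ and $\beta_t$ are nondecreasing. With \eqref{sum}, this gives \eqref{betaxi} for a continuous version of $\beta_t$. The functions $\beta_t$ are therefore locally uniformly H\"older. Joint continuity follows because $\int f\beta_t\,d\mu_t=\tau(Bf(X_t))$ is continuous in $t$ for each polynomial $f$. $\Box$

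\medskip

Since $\frac d{dt}X_t=\frac1{2t}(X_t-A)+\frac12B$, formula \eqref{markov} leads to the equation
\begin{equation}\label{flow}
\frac{dZ_t}{dt}=\frac{Z_t-A}{2t}+\frac12\beta_t(Z_t).
\end{equation}
Its only nonlinearity is a scalar function. We will show that it carries a semicircular element at $t=0$ to $B$ at $t=\infty$, provided that the following conditions hold.

\medskip

{\bf Ideal Situation}
\begin{itemize}
\item[A.] There is a constant $C$ such that $\beta_t[x,y]\le C$ for all small $t>0$ and all distinct $x,y\in\Sigma_t$.
\item[B.] For each $t_0>0$ there are a constant $C$ and finitely many affine functions $x_i(t)$ with the following property. For all $t>t_0$ close to $t_0$ we have $\rho_t(x_i(t))=0$, and for all distinct $x,y\in\Sigma_t$,
\begin{equation}\label{idealB}
\beta_t[x,y]\le\frac{4.9}{t-t_0},\qquad\qquad\beta_t[x,y]\le C+C\sum_i|x-x_i(t)|^{-2/3}.
\end{equation}
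\end{itemize}

{\bf Remark:} The numerical constant matters. Section \ref{sec:flow} needs a number smaller than $5$, and the curve supplies any number larger than $2+2\sqrt2=4.82\ldots$

\section{An algebraic curve}\label{sec:curve}

Condition (R) is not used in this section. On the open set $\Omega=\{(t,x):t>0,\ \rho_t(x)>0\}$ define
\begin{equation}\label{ab}
u=\beta_t+\tfrac12\xi_t,\qquad b=u+i\pi\rho_t=\beta_t(x)+G_t(x-i0),\qquad a=x-tb .
\end{equation}
Then $\im a<0<\im b$, and the point $(t,x)$ is recovered from
\begin{equation}\label{inverse}
t=-\im a/\im b,\qquad x=a+tb .
\end{equation}
The next lemma is Matytsin's equation. It was obtained in \cite{Gu} from a variational problem, and we derive it here for an arbitrary solution.

\begin{lemma}\label{lem:burgers}
The functions $a,b$ are smooth on $\Omega$, and both solve $\partial_th+b\,\partial_xh=0$.
\end{lemma}

{\bf Proof}
Let $f$ be a polynomial, and write $\langle f,g\rangle=\iint f[x,y]\,g[x,y]\,d\mu_t\,d\mu_t$. For H\"older $g$, symmetrization gives
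\begin{equation}\label{symm}
\iint f[x,x,y]\,g(x)\,d\mu_t(x)\,d\mu_t(y)=\tfrac12\int f'g\,\xi_t\,d\mu_t-\tfrac12\langle f,g\rangle .
\end{equation}
From $\frac d{dt}X_t=B+S/(2\sqrt t)$ we obtain
\begin{align*}
\frac d{dt}\int f\,d\mu_t&=\int f'u\,d\mu_t,\\
\frac d{dt}\int f\beta_t\,d\mu_t&=\int f'\beta_t^2\,d\mu_t+\langle f,\beta_t\rangle+\iint f[x,x,y]\,\beta_t(x)\,d\mu_t\,d\mu_t,\\
\frac d{dt}\int\tfrac12f\xi_t\,d\mu_t&=\iint f[x,x,y]\,u(x)\,d\mu_t\,d\mu_t .
\end{align*}
The second line is the derivative of $\tau(Bf(X_t))$, evaluated with \eqref{ward} and (F1). The third follows from the first and (F2). Adding the last two lines and using \eqref{symm}, we get
\[
\frac d{dt}\int fu\,d\mu_t=\int f'u^2\,d\mu_t-\tfrac14\langle f,\xi_t\rangle .
\]

We claim that $\langle f,\xi_t\rangle=\frac{4\pi^2}3\int f'\rho_t^3\,dx$. It is enough to check this for $f(x)=(z-x)^{-1}$. The functions $G_t^2$ and $G_t^3$ are the Cauchy transforms of $\xi_t\rho_t$ and $\frac34\xi_t^2\rho_t-\pi^2\rho_t^3$. Hence partial fractions give
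\[
\langle f,\xi_t\rangle=\int\frac{\xi_t(\xi_t-2G_t(z))}{(z-x)^2}\,d\mu_t=\int\frac{\xi_t^2\,d\mu_t}{(z-x)^2}+\frac43\big(G_t^3\big)'(z)=\frac{4\pi^2}3\int\frac{\rho_t^3\,dx}{(z-x)^2}.
\]

Thus $\partial_t\rho+\partial_x(\rho u)=0$ and $\partial_t(\rho u)+\partial_x(\rho u^2-\frac{\pi^2}3\rho^3)=0$ in the sense of distributions. On $\Omega$ the functions $\rho,u$ are locally Lipschitz in $x$, by \eqref{biane} and \eqref{betaxi}. These equations then make them locally Lipschitz in $t$, and $\partial_tb+b\,\partial_xb=0$ almost everywhere. Since $\im b>0$, this is an elliptic Beltrami equation, and Schauder estimates show that $b$ is smooth. The equation for $a=x-tb$ follows. $\Box$

\medskip

We give $\Omega$ the complex structure whose holomorphic functions are the solutions of $\partial_th+b\,\partial_xh=0$. Let $g_i$ be the Cauchy transform of $\nu_i$, and define $\zeta_i$ by $\zeta_i(M_i)=\cE[M_{i+1}|M_i]+g_i(M_i+i0)$.

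\begin{lemma}\label{lem:ends}
The measures $\nu_1,\dots,\nu_k$ have densities $\varrho_1,\dots,\varrho_k$ in $L^3$. As $t\to\infty$, the law of $(a,b)$ under $\mu_t$ converges to the law of $(\zeta_j(x),x)$ under $\nu_j$. If $j<k$, then as $t\to0$ it converges to the law of $(x,V_{j+1}'(x)-\zeta_{j+1}(x))$ under $\nu_{j+1}$.
\end{lemma}

{\bf Proof}
Suppose that $j<k$ and $t\to0$. By \eqref{conj} and (F2), $\rho_t$ is bounded in $L^3$. So $\nu_{j+1}$ has a density in $L^3$, and Lemma \ref{lem:linked} applies to the pairs $(M_j,A)$ and $(M_{j+2},A)$.

Consequently each $C\in\{B,\Xi_{j+1}\}$ is the sum of $\cE[C|A]$ and an element orthogonal to the commutant of $A$. The first summand is an $L^2$ limit of polynomials in $A$. The second is an $L^2$ limit of commutators $[A,W]$ with $W$ bounded, and
\[
\cE\big[[A,W]\,\big|\,X_t\big]=\cE\big[[A-X_t,W]\,\big|\,X_t\big]\longrightarrow0 .
\]
Hence $\cE[C|X_t]\to\cE[C|A]$ in $L^2$. For $C=\Xi_{j+1}$, this and (F2) give $\|\rho_t\|_3\to\|\varrho_{j+1}\|_3$. Together with weak convergence, it follows that $\rho_t\to\varrho_{j+1}$ in $L^3$. Approximating $\varrho_{j+1}$ in $L^3$ by continuous functions, we see that also $\rho_t(X_t)\to\varrho_{j+1}(A)$ in $L^2$. Therefore $a(t,X_t)\to A$ and
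\[
b(t,X_t)\to\cE[M_j|A]+g_{j+1}(A-i0)=V_{j+1}'(A)-\zeta_{j+1}(A).
\]
The last equality holds because $\cE[\Xi_{j+1}|A]=2\re g_{j+1}(A+i0)$.

Since $X_t/t=B+t^{-1}A+t^{-1/2}S$, the limit $t\to\infty$ is the same computation with $A$ and $B$ exchanged. It uses $\Xi_j$, so it is valid for every $j\le k$. $\Box$

\medskip

The following computation is essentially Eynard's \cite{Ey}.

\begin{lemma}\label{lem:loop}
There is a nonzero polynomial $E_1$ such that $E_1(V_1'(z)-g_1(z),z)=0$ for $z\notin\R$.
\end{lemma}

{\bf Proof}
Put $w=V_1'(z)-g_1(z)$ and $\ell(P)=\tau((z-M_1)^{-1}P)$. Define polynomials in $z$ and $w$ by $p_1=z$, $p_2=w$ and $p_{i+1}=V_i'(p_i)-p_{i-1}$. Their degrees $d_i$ in $w$ satisfy $d_{i+1}=d_i\deg V_i'$ for $i\ge2$. We claim that for $2\le i\le k+1$, for every polynomial $P$ in $M_i,\dots,M_{k+1}$, and for every nonconstant polynomial $f$,
\begin{equation}\label{elim}
\ell(Pf(M_i))=f(p_i)\,\ell(P)+r(z,w),\qquad r\in\C[z,w],\quad\deg_wr<d_i\deg f .
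\end{equation}
By iteration, it is enough to treat $f(x)=x$. For $i=2$ this is \eqref{SD} for $M_1$, applied to $(z-M_1)^{-1}P$. If $P$ involves only $M_{i+1},\dots,M_{k+1}$, then \eqref{SD} for $M_i$ gives
\[
\ell(PM_{i+1})=\ell(PV_i'(M_i))-\ell(PM_{i-1}).
\]
Together with $\ell(PM_1)=z\ell(P)-\tau(P)$, this proves the claim by induction.

Now take $i=k+1$ and $P=1$, and let $f$ be the minimal polynomial of $M_{k+1}$. Then \eqref{elim} reads $f(p_{k+1})(V_1'(z)-w)+r=0$. The left side is a nonzero polynomial, by comparison of degrees in $w$. $\Box$

\medskip

For $k=1$ and a source with two eigenvalues, $E_1=0$ is a cubic of the form found in \cite{Mc}. Define recursively $E_{i+1}(a,b)=E_i(b,V_{i+1}'(b)-a)$. These polynomials are nonzero.

\begin{theorem}\label{thm:curve}
For every solution and every $j$, we have $E_j(a,b)=0$ throughout $\Omega$.
\end{theorem}

{\bf Proof}
Since $\zeta_1(x)=V_1'(x)-g_1(x-i0)$, Lemma \ref{lem:loop} gives $E_1(\zeta_1(x),x)=0$ for $\nu_1$-almost every $x$. We show that the identity $E_j(\zeta_j(x),x)=0$ implies the theorem for $j$. By Lemma \ref{lem:ends}, the theorem for $j$ then implies the same identity for $j+1$.

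By Lemma \ref{lem:burgers}, a holomorphic function $h$ on $\Omega$ satisfies $\partial_t^2h=\partial_x(b^2\partial_xh)$. As $b^2=2ub-|b|^2$, it is annihilated by the real elliptic operator
\[
\mathcal L=\partial_t^2+\partial_x\big(2u\,\partial_t+|b|^2\partial_x\big).
\]
Let $d=\deg E_j$ and $K=\varepsilon E_j(a,b)(a-i)^{-d}(b+i)^{-d}$, with $\varepsilon>0$ so small that $|K|\le\frac12$ on $\Omega$. Let $\chi$ be smooth and convex, with $\chi=0$ on $(-\infty,0]$ and $0<\chi(s)\le s$ for $s>0$. For $N>0$ put
\[
H=\chi\big(\log|K|-N\im a\big),\qquad\Gamma(t)=\int H(t,x)\,dx .
\]
The function $H$ vanishes near the zeros of $K$. Since $-\im a=\pi t\rho_t$, it also vanishes where $N\pi t\rho_t<\log2$. So it extends by zero to a smooth function on $(0,\infty)\times\R$. By convexity of $\chi$ we have $\mathcal LH\ge0$, and integration in $x$ gives $\Gamma''\ge0$.

On the other hand, $0\le\Gamma(t)\le N\pi t\,\mu_t(H>0)$. Thus $\Gamma(0+)=0$. By Lemma \ref{lem:ends}, as $t\to\infty$ the function $K$ tends to $0$ in $\mu_t$-probability and $a$ is tight. Hence $\Gamma(t)=o(t)$. A convex function with these properties vanishes. So $|K|\le e^{N\im a}$ for every $N$, and $K=0$. $\Box$

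\section{An existence theorem for the ideal situation}\label{sec:exist}

We now assume (R). The map $(a,b)$ is holomorphic and injective. By Theorem \ref{thm:curve} it identifies $\Omega$ with an open subset $\cR$ of the compact normalization of the curve $E_j=0$. We discard the components of the curve which miss $\cR$. On the others $a$ and $b$ are nonconstant, because their imaginary parts tend to $0$ at the ends of each interval of $\{\rho_t>0\}$. By \eqref{inverse} and the continuity of $\rho$, the set $\cR$ is relatively closed in $\{\im a<0<\im b\}$. It is therefore a union of components of that set.

Near each of its boundary points, $\cR$ thus consists of finitely many sectors, bounded by analytic arcs on which $a$ or $b$ is real. We call such an arc \emph{initial} if $\im a=0<\im b$ on it, and \emph{final} if $\im a<0=\im b$. On the remaining arcs both functions are real.

\begin{lemma}\label{lem:sectors}
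Let $t_0\ge0$ and $x_0\in\Sigma_{t_0}$, with $(t_0,x_0)\notin\Omega$. The points of $\Omega$ near $(t_0,x_0)$ lie in finitely many sectors. Each of these is a graph $b=\phi(a)$ over a small half-disc $\{|a-a_0|<r,\ \im a<0\}$, with $a_0$ real.
\begin{enumerate}
\item If $t_0>0$, each $\phi$ is real analytic at $a_0$, with $\phi'(a_0)=-1/t_0$ and $a_0+t_0\phi(a_0)=x_0$.
\item If $t_0=0$, there is exactly one sector, and $a_0=x_0$.
\end{enumerate}
\end{lemma}

{\bf Proof}
Near a generic point of an initial arc, $b$ is an analytic function $\phi(a)$. For small $t$ the equation $a+t\phi(a)=x$ has a solution near $x$, and this solution belongs to $\cR$. Hence $\pi\rho_t(x)\to\im\phi(x)$ locally uniformly as $t\to0$. It follows that there are no initial arcs if $j=k$, and that $\im b=\pi\varrho_{j+1}(a)$ on them if $j<k$. Also, two initial arcs cannot lie over the same interval of the $a$-axis, because $(t,x)$ determines the point of $\cR$. In the same way, on a final arc $b$ lies in the support of $\nu_j$ and $-\im a=\pi\varrho_j(b)$.

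Take a sequence in $\Omega$ tending to $(t_0,x_0)$. A subsequence converges to a boundary point of $\cR$ within a single sector. By \eqref{biane} and \eqref{ab}, the value $a_0$ of $a$ at the vertex is finite and real. Let $b_0$ be the value of $b$ there. By (R),
\begin{equation}\label{sides}
\im b\ge c|a-a_0|^{1/2}\ \text{ on an initial side},\qquad|\im a|\ge c|b-b_0|^{1/2}\ \text{ on a final side}.
\end{equation}

Suppose that one side is final. Then $b_0$ is real, and $b-b_0$ vanishes at the vertex to higher order than $a-a_0$. So the other side is not initial, and $\im b=0$ on both sides. Also $db/da\to0$ at the vertex. Moving $a$ vertically until a side is reached, we find that $\im b=o(|\im a|)$ in the sector. By \eqref{inverse} this means $t\to\infty$, a contradiction. Hence $a$ is real on both sides, and the sector is the graph of a Puiseux series $\phi$ over a half-disc.

If $j<k$, then $\re\phi=u$ is bounded, by \eqref{conj}, and so $b_0$ is finite. There are now three possibilities.
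\begin{itemize}
\item No side is initial and $b_0$ is finite. By reflection $\phi$ is real analytic at $a_0$, and $\phi'(a_0)<0$ because $\im\phi>0$ on the half-disc. In the sector, $t\to-1/\phi'(a_0)>0$.
\item No side is initial and $b_0=\infty$. Then $j=k$, and $\phi$ has a simple pole with a residue $m>0$. In the sector, $t\to0$.
\item Some side is initial, so that $j<k$. The Poisson integral and \eqref{sides} give $\im\phi(a)/|\im a|\to\infty$. Again $t\to0$.
\end{itemize}
For $t_0>0$ only the first case occurs. The vertices are then zeros of $a+t_0b-x_0$. There are finitely many, since by \eqref{inverse} this function cannot vanish on an open subset of $\cR$.

For $t_0=0$ only the last two cases occur, and $a_0=x_0$ because $|tb|\le t\|B\|+\sqrt t$. A sector with a pole contains a point $a\approx a_0-i\sqrt{mt}$ over $(t,a_0)$ for every small $t$, so there is at most one such sector. If a sector has exactly one initial side, then $b_0$ is real, and by (R) the point $a_0$ is an endpoint of the support of $\nu_{j+1}$. So in the third case the initial sides always cover this support near $a_0$. Again there is at most one such sector. $\Box$

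\begin{theorem}\label{thm:ideal}
Condition {\rm(R)} implies the ideal situation.
\end{theorem}

{\bf Proof of A:}
Fix $x_0\in\Sigma_0$, and let $\phi$ be given by Lemma \ref{lem:sectors}. Let $|z-x_0|<r/2$ and $\im z<0$, and consider the equation $a+t\phi(a)=z$ in the half-disc. Its solutions satisfy $\im a\le\im z$, and for small $t$ none lies on the semicircle. The number of solutions is therefore the same as for $t=0$, namely one. Call the solution $a_t(z)$, and put $b_t=\phi(a_t)=(z-a_t)/t$. For fixed $t$ these are bounded algebraic functions, so they extend continuously to real $z=x$.

Let $x$ be close to $x_0$. If $\rho_t(x)>0$, then $b_t(x)=b(t,x)$, by Lemma \ref{lem:sectors} and the open mapping theorem. If $\rho_t(x)=0$, then $a_t(x)$ is real, since otherwise it would give a point of $\cR$ over $(t,x)$. So $b_t-G_t$ has real boundary values. It extends analytically to a disc about $x_0$ which does not depend on $t$, and by \eqref{ab} it equals $\beta_t$ on $\Sigma_t$.

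The function $b_t$ has positive imaginary part and converges to $\phi$ as $t\to0$. Hence $|b_t-G_t|\le C/|\im z|$ on a smaller circle $|z-x_0|=r'$, uniformly in $t$. The maximum principle, applied to $((z-x_0)^2-r'^2)(b_t-G_t)$, bounds $b_t-G_t$ and its derivative near $x_0$. Finitely many such neighbourhoods cover $\Sigma_t$ for small $t$, and $|\beta_t|\le\|B\|$. This proves A.

\medskip

{\bf Proof of B:}
Fix $t_0>0$ and put $h=t-t_0$. By \eqref{biane} and \eqref{betaxi}, $\beta_t[x,y]$ is bounded when $\rho_t(x)$ or $|x-y|$ is bounded below. By compactness, it is enough to consider $x,y$ near a point $x_0\in\Sigma_{t_0}$ with $\rho_{t_0}(x_0)=0$. Below, $o(1)$ denotes a quantity which is small when $h$ and the neighbourhood of $x_0$ are small. We call a function \emph{harmless} if it is analytic and uniformly bounded on a fixed disc about $x_0$.

In each sector of Lemma \ref{lem:sectors} use the coordinate $w=b-b_0$, which ranges over an upper half-disc. Put $x(t)=a_0+tb_0$. The equation $a+tb=x$ becomes
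\begin{equation}\label{normal}
x-x(t)=P(w):=hw+cw^m+O(w^{m+1}),\qquad c\ne0,\quad m\ge2,
\end{equation}
with real coefficients. A solution with $\im w>0$ gives $\pi\rho_t(x)=\im w$ and $u=b_0+\re w$.

For $h=0$, the function $P$ is real on $m-1$ arcs in the upper half-disc. They are mapped alternately to the two sides of $x_0$. Since $(t,x)$ determines the point of $\cR$, each side is covered at most once. This leaves three cases.

\smallskip

\emph{An edge: one sector, with $m=2$.} The two small roots of \eqref{normal} are $p\pm\sqrt q$, where $p,q$ are analytic in $(t,x)$. For a suitable sign, $G_t\pm\sqrt q$ has no jump across $\R$, and so it is harmless by \eqref{biane}. On $\Sigma_t$ we have $\re\sqrt q=0$. Thus $\beta_t=u-\re G_t$ is the restriction of a harmless function.

\smallskip

\emph{A cusp: one sector, with $m=3$.} The sum of the three small roots is harmless. Replace $x$ by a non-real $z$ with $c\im z<0$. Then exactly one root $w_*(z)$ lies in the upper half-plane. Indeed, this is so for $h=0$, and no root can cross $\R$. On the real axis $\im w_*=\pi\rho_t$. Hence $G_t-\operatorname{sgn}(c)\,w_*$ is harmless. If $c>0$, it follows that $\beta_t$ is the restriction of a harmless function.

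Let $c<0<h$. Then $\beta_t=2\re w_*=-w$ up to harmless terms, where $w$ now denotes the real root. Let $w,w'$ be the real roots at two points $x,y$ where $\rho_t>0$, and put $Q=w^2+ww'+w'^2$. Then
\[
\beta_t[x,y]=O(1)-\frac1{P[w,w']},\qquad-P[w,w']=(1+o(1))|c|Q-h .
\]
The other two roots at $x$ are not real, so $P[w,\cdot\,]$ does not change sign. In particular $P[w,-w/2]<0$, which says that $|c|w^2\ge(\frac43-o(1))h$. The same bound holds for $w'$, and $Q\ge|ww'|$. Therefore
\[
-P[w,w']\ge(\tfrac14-o(1))|c|Q\ge(\tfrac13-o(1))h .
\]
This gives $\beta_t[x,y]\le(3+o(1))/h$. Since $Q\ge\frac34w^2$ and $|x-x(t)|\le C|w|^3$, it also gives $\beta_t[x,y]\le C|x-x(t)|^{-2/3}$. Both bounds extend to $\Sigma_t$ by continuity. At $x=x(t)$ all three roots are real, so $\rho_t(x(t))=0$.

\smallskip

\emph{A tacnode: two sectors, with $m=2$, on opposite sides of $x_0$.} Label the right sector $+$ and the left sector $-$. Then $c=\mp1/\kappa_\pm$ with $\kappa_\pm>0$. The corresponding edges of $\Sigma_t$ are
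\[
x_\pm=x_0+b_0^\pm h\pm\tfrac14\kappa_\pm h^2+O(h^3).
\]
We have $x_-\le x_+$ for both signs of $h$, so $b_0^+=b_0^-$. Thus the sectors share the line $x(t)$, which lies in the gap $(x_-,x_+)$. With $\kappa=\kappa_++\kappa_-$, the gap has length $(1+o(1))\kappa h^2/4$.

The roots are $p_\pm\pm\sqrt{q_\pm}$, where
\[
q_\pm=\pm(1+o(1))\,\kappa_\pm(x_\pm-x),\qquad p_\pm(t,x_\pm)=\pm\tfrac12\kappa_\pm h+O(h^2),
\]
and the factors $1+o(1)$ are analytic. The function $G_t-\sqrt{q_+}+\sqrt{q_-}$ is harmless. So, up to one harmless function,
\[
\beta_t=p_++\sqrt{q_-}\quad\text{for }x\ge x_+,\qquad\qquad\beta_t=p_--\sqrt{q_+}\quad\text{for }x\le x_- .
\]
Suppose that $x\ge x_+$ and $y\le x_-$, and put $l=x-y$. Then $\kappa h/2\le(1+o(1))\sqrt{\kappa l}$ and $\sqrt{\kappa_+}+\sqrt{\kappa_-}\le\sqrt{2\kappa}$. Hence
\[
\beta_t(x)-\beta_t(y)\le(1+\sqrt2+o(1))\sqrt{\kappa l}+Cl .
\]
Let $d$ be the distance from $x$ to the farther end of the gap. If $x,y$ are on the same side, the square root contributes at most $(1+o(1))\sqrt{\kappa/d}+C$ to $\beta_t[x,y]$. So in all cases
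\[
\beta_t[x,y]\le(1+\sqrt2+o(1))\sqrt{\kappa/d}+C .
\]
Since $d$ is at least the length of the gap, the right side is at most $(2+2\sqrt2+o(1))/h$. Since $d\ge|x-x(t)|$, the second bound in \eqref{idealB} holds as well. $\Box$

\section{Complete analysis of the flow in the ideal situation}\label{sec:flow}

By a \emph{flow} we mean a norm-differentiable family $(Z_t)_{t>0}$ of self-adjoint elements, in some tracial von Neumann algebra containing $\cN$, with two properties. For each $t$, the joint distribution of $Z_t$ and $\cN$ is that of $X_t$ and $\cN$; and \eqref{flow} holds.

\begin{lemma}\label{lem:flow}
A flow exists. For every flow, the norm limits
\[
S_*=\lim_{t\to0}\frac{Z_t-A}{\sqrt t},\qquad B_*=\lim_{t\to\infty}\frac{Z_t}t
\]
exist, and $\|Z_t-tB_*\|$ is bounded. The element $S_*$ is a standard semicircular element free from $\cN$. The joint distribution of $B_*$ and $\cN$ is that of $B$ and $\cN$.
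\end{lemma}

{\bf Proof}
Let $t_l=l/m$ for $1\le l\le m^2$. Using (F4), glue the algebras $W^*(\cN,X_{t_l},X_{t_{l+1}})$ one after another, amalgamating over $W^*(\cN,X_{t_l})$. This produces elements $Z^m_l$ such that $(\cN,Z_l^m,Z_{l+1}^m)$ has the distribution of $(\cN,X_{t_l},X_{t_{l+1}})$.

The following estimates are uniform for $t_l$ in compact subsets of $(0,\infty)$. The increment $Z^m_{l+1}-Z^m_l$ has norm $O(1/m)$. By (F4) and \eqref{markov}, its conditional expectation given $\cN,Z_1^m,\dots,Z_l^m$ is
\[
\frac1m\Big(\frac{Z_l^m-A}{2t_l}+\frac12\beta_{t_l}(Z_l^m)\Big)+O(m^{-2}).
\]
The differences between the increments and these conditional expectations are orthogonal. So a sum of $O(m)$ of them has $L^2$ norm $O(m^{-1/2})$. Let $Z_t$ be the class of $(Z^m_{\lceil mt\rceil})_m$ in a tracial ultraproduct. It is locally Lipschitz in norm and has the required distribution. By the joint continuity of $\beta$, it satisfies the integrated form of \eqref{flow}, with a norm-continuous integrand. Hence it is a flow.

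For any flow, \eqref{flow} and \eqref{sum} give
\begin{equation}\label{twoforms}
\frac d{dt}\frac{Z_t-A}{\sqrt t}=\frac{\beta_t(Z_t)}{2\sqrt t},\qquad\frac d{dt}\frac{Z_t-A}t=\frac{A-\alpha_t(Z_t)-t\xi_t(Z_t)}{2t^2}.
\end{equation}
The numerators are uniformly bounded, by \eqref{conj}. This gives the two limits and the bound. Their distributions follow from $(X_t-A)/\sqrt t\to S$ and $X_t/t\to B$. $\Box$

\begin{lemma}\label{lem:unique}
Let $Z,Z'$ be two flows in the same algebra. If $B_*=B_*'$, then $Z=Z'$. In the ideal situation, the same is true if $S_*=S_*'$.
\end{lemma}

{\bf Proof}
Let $\sigma_t$ be the probability measure on $\R^2$ defined by $\int f(x)g(y)\,d\sigma_t=\tau(f(Z_t)g(Z_t'))$. Both of its marginals equal $\mu_t$. Put
\[
D(t)=\frac1t\|Z_t-Z_t'\|_2^2=\frac1t\int(x-y)^2\,d\sigma_t .
\]
By \eqref{flow},
\begin{equation}\label{Dprime}
D'(t)=\frac1t\int(x-y)\big(\beta_t(x)-\beta_t(y)\big)\,d\sigma_t\ge0 .
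\end{equation}
If $B_*=B_*'$, then $D(t)=O(1/t)$ at infinity, and so $D=0$.

Suppose that $S_*=S_*'$. Then $D(0+)=0$. By A and Gronwall's inequality, $D$ vanishes near $0$. It remains to show that if $D(t_0)=0$ for some $t_0>0$, then $D$ vanishes a little beyond $t_0$.

Let $h$ be small and $t_0<t\le t_0+h$. We have $\beta_t[x,y]\le C/h$ in two cases. The first is that $|x-x_i(t)|\ge h^{3/2}$ for all $i$, by \eqref{idealB}. The second is that $|x-y|\ge h^{3/2}$, by H\"older continuity. On the remaining set the integrand in \eqref{Dprime} is at most $C|x-y|^{4/3}\le Ch^2$. This set has $\sigma_t$-measure at most $Ch^2$, because $\rho_t$ is H\"older of order $1/3$ and vanishes at the points $x_i(t)$. Thus $D'\le CD/h+Ch^4$ on $(t_0,t_0+h]$, with $C$ independent of $h$. Gronwall's inequality gives
\[
D(t_0+h)\le Ch^5 .
\]
By the first bound in \eqref{idealB}, the function $h^{-4.9}D(t_0+h)$ is nonincreasing for small $h>0$. It is nonnegative and tends to $0$ as $h\to0$, so it vanishes. $\Box$

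\begin{theorem}\label{thm:step}
In the ideal situation there is a standard semicircular element $S_*$, free from $\cN$, such that $W^*(\cN,B)=W^*(\cN,S_*)$.
\end{theorem}

{\bf Proof}
Take a flow in an algebra $\mathcal P$. Let $\mathcal Q$ be either $W^*(\cN,S_*)$ or $W^*(\cN,B_*)$. The free product of two copies of $\mathcal P$, amalgamated over $\mathcal Q$, contains two flows $Z,Z'$. They coincide by Lemma \ref{lem:unique}. So (F4) gives
\[
\|Z_t\|_2^2=\tau(Z_tZ_t')=\|\cE[Z_t|\mathcal Q]\|_2^2,
\]
which means that $Z_t\in\mathcal Q$. Both choices of $\mathcal Q$ therefore equal the algebra generated by $\cN$ and all the $Z_t$. Finally, by Lemma \ref{lem:flow} there is a trace-preserving isomorphism from $W^*(\cN,B_*)$ onto $W^*(\cN,B)$ which fixes $\cN$ and sends $B_*$ to $B$. $\Box$

\section{The large $n$ limit of random matrices with source}\label{sec:results}

We first record the standard passage from matrices to solutions. For models without a source, stronger statements are proved in \cite{GM}.

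\begin{lemma}\label{lem:limit}
Let $\tau_n=\frac1n\Tr$. Almost surely, every subsequence of the matrices \eqref{model} has a further subsequence along which $\tau_n(P)$ converges, for all polynomials $P$, to the moments of a solution.
\end{lemma}

{\bf Proof}
Put $\Delta_j(P)=\tau_n(\Xi_jP)-\tau_n\otimes\tau_n(\partial_{M_j}P)$. Integration by parts gives $\mathbb E\Delta_j(P)=0$. A second integration by parts bounds $\mathbb E|\Delta_j(P)|^2$ by $n^{-2}$ times a fixed combination of expected moments.

Let $u_m=\|A_n\|^{2m}+\sum_{j\le k}\tau_n(M_j^{2m})$. Since $xV_j'(x)\ge(2k+1)x^2-C$, H\"older's inequality yields
\[
u_{m+1}\le Cu_m+\min\Big\{(2m+1)u_m,\ 2\sum_{i=0}^mu_iu_{m-i}\Big\}+\sum_{j\le k}\Delta_j(M_j^{2m+1}),
\]
with $C$ independent of $m$ and $n$. The first term of the minimum shows that each $\mathbb Eu_m$ is bounded in $n$. By the Borel--Cantelli lemma, all $\Delta_j(P)$ tend to $0$ almost surely. The second term, compared with the Catalan recursion, now gives $\limsup_nu_m\le C_1^{m+1}$. Hence limit points exist, they are distributions of bounded operators, and they satisfy \eqref{SD}. $\Box$

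\begin{theorem}\label{thm:main}
Let $M_1,\dots,M_{k+1}$ be a solution of \eqref{SD}, for example a large $n$ limit of \eqref{model}, and suppose that {\rm(R)} holds. Then there are free standard semicircular elements $S_1,\dots,S_k$, free from the source $M_{k+1}$, with the following properties.
\begin{itemize}
\item For every $1\le j\le k$,
\[
W^*(M_j,\dots,M_k,M_{k+1})=W^*(S_j,\dots,S_k,M_{k+1}).
\]
\item The change of variables comes from the algebraic curve. Namely, $M_j=\lim_{t\to\infty}Z_t/t$ in norm, where
\[
Z_t=M_{j+1}+\sqrt t\,S_j+\frac{\sqrt t}2\int_0^t\beta_s(Z_s)\,\frac{ds}{\sqrt s},\qquad
\beta_t(x)=\re b(t,x)-\frac1\pi\,\mathrm{p.v.}\!\int_{\Sigma_t}\frac{\im b(t,y)}{x-y}\,dy,
\]
and $b(t,x)$ is the root \eqref{ab} of $E_j(x-tb,b)=0$.
\item If the minimal spectral projections of the source have traces $\theta_1,\dots,\theta_p$, then
\[
W^*(M_1,\dots,M_{k+1})\cong L(\mathbb F_r),\qquad r=k+1-\sum_{i=1}^p\theta_i^2 .
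\]
\end{itemize}
\end{theorem}

{\bf Proof}
By Theorems \ref{thm:ideal} and \ref{thm:step}, for each $j$ there is a semicircular element $S_j$ which is free from $W^*(M_{j+1},\dots,M_{k+1})$ and, together with that algebra, generates $W^*(M_j,\dots,M_{k+1})$. Descending induction on $j$ gives the freeness and the first assertion. The second follows from \eqref{twoforms}, \eqref{ab} and Theorem \ref{thm:curve}. By the first assertion, the whole algebra is the free product of $L(\mathbb F_k)$ and $\C^p$ with weights $\theta_i$. Dykema \cite{Dy} identified this free product with $L(\mathbb F_r)$. $\Box$

\medskip

{\bf Remark:} Except for a single matrix with scalar source, we have $r>1$, and $L(\mathbb F_r)$ is an interpolated free group factor. The limit is then a strongly solid factor \cite{OP}, so it is prime and has no Cartan subalgebra. For the quartic model with large source, (R) is proved in \cite{Mc}, and we obtain $L(\mathbb F_{3/2})$. According to the recent preprint \cite{OA}, the factors $L(\mathbb F_r)$ with $r>1$ are all isomorphic. We have not used that result.

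{\bf Remark:} For $k=1$, the function $\pi\varrho_1$ is the imaginary part of a root of $E_1(\,\cdot\,,x)$. So (R) holds whenever the discriminant of this polynomial has no multiple zero on the support of $\nu_1$. Moreover, for every $k$, the hypothesis on $\nu_1$ was used only to obtain the second inequality in \eqref{sides}. The theorem therefore remains true if $\varrho_1$ also has cubic root zeros inside its support. This includes the Pearcey transitions of the model with external source.

{\bf Remark:} We have not removed (R) at critical points of Painlev\'e type, nor have we proved that (R) holds for generic potentials. At such a point the zero of the density persists along part of the bridge, as in \cite{CKLW}, and Lemma \ref{lem:sectors} no longer applies. Theorem \ref{thm:curve}, Lemma \ref{lem:flow} and the first half of Lemma \ref{lem:unique} do not use (R). So the elements $S_j$ still exist inside the algebra of the solution, but we do not know whether they generate it.

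\end{document}
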